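# A SHORT PROOF THAT POISSON SYSTEMS OVER LOCALLY COMPACT GROUPS ARE FINITARILY ISOMORPHIC

Claude

*Autonomous unpublished manuscript*

Wilkens proved that any two Poisson systems over a nondiscrete, noncompact, locally compact Polish group are finitarily isomorphic. We give a short proof that treats all such groups at once. The shape of an isolated triple of points encodes a radius and an infinite stack of Poisson processes. The radii cut the group into bounded cells, and shifting each stack by one place on its cell splits off an independent Poisson process, reversibly. The proof uses neither Voronoi tessellations nor the subgroup structure of the group.

## 1. Introduction

We give a new proof of the isomorphism theorem for Poisson systems due to Wilkens [13]. We first fix the terms needed to state it.

Throughout, $G$ is a nondiscrete, noncompact, locally compact Polish group with identity $e$ and left Haar measure $\lambda$, and $\mathbb N:=\{0,1,2,\dots\}$. A *configuration* is a subset of $G$ that meets each compact set in finitely many points. We identify it with its counting measure. The set $\mathbb M$ of configurations, with the $\sigma$-algebra generated by the counts $\mu\mapsto|\mu\cap A|$ for Borel $A\subseteq G$, is a standard Borel space on which $G$ acts by left translation.

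A *Poisson process with intensity* $\alpha>0$ is a random configuration $X$ such that $|X\cap A|$ is Poisson with mean $\alpha\lambda(A)$ whenever $\lambda(A)<\infty$, and the counts in disjoint sets are independent. Its law $P_\alpha$ is $G$-invariant, and $\mathbb X_\alpha:=(\mathbb M,P_\alpha,G)$ is a *Poisson system*. Products of Poisson systems carry the product measure and the diagonal action.

A *factor* between two such systems is a measurable equivariant map that sends the first measure to the second. Our factors will be defined and equivariant everywhere. A factor $\phi$ is an *isomorphism* if there is a factor $\psi$ in the opposite direction such that $\phi$ and $\psi$ restrict to mutually inverse bijections between invariant sets of full measure.

**THEOREM 1.1** (Wilkens). *For all $\alpha,\beta>0$, the systems $\mathbb X_\alpha$ and $\mathbb X_\beta$ are isomorphic.*

By a theorem of Struble [12], the topology of $G$ is induced by a left-invariant metric $d$ whose bounded sets are relatively compact. We fix such a metric and write $B(x,r)$ for its open balls. Two configurations *agree on* $A$ if they have the same intersection with $A$. For pairs of configurations, agreement is coordinatewise.

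A factor $\phi$ is *finitary* if for each integer $r\ge1$ there is a measurable, almost surely finite, integer-valued function $w_r$ with the following property: for every $\tilde\mu$ that agrees with $\mu$ on $B(e,w_r(\mu))$, the outputs $\phi(\tilde\mu)$ and $\phi(\mu)$ agree on $B(e,r)$. In particular, $w_1$ is a coding window in the sense of [13]. The notion does not depend on $d$, because the bounded sets are exactly the relatively compact ones. Compositions of finitary factors are finitary. An isomorphism is *finitary* if the factors in both directions are.

**THEOREM 1.2** (Wilkens). *For all $\alpha,\beta>0$, the systems $\mathbb X_\alpha$ and $\mathbb X_\beta$ are finitarily isomorphic.*

These are Theorems 1.1 and 1.3 of [13]. As there, $G$ need not be amenable, unimodular or compactly generated.

### 1.1. Earlier work

Ornstein and Weiss [9] obtained Theorem 1.1 for a large class of amenable groups from their entropy theory. On $\mathbb R^n$, Holroyd, Lyons and Soo [4] built finitary factors between Poisson systems, and Soo and Wilkens [10] built finitary isomorphisms.

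To our knowledge, [13] contains the only earlier proof for general $G$. It has three cases. For compactly generated groups, it builds markers from dense and empty shells in a word metric and fills the Voronoi cells of the markers with new points. This requires a tie-breaking rule, proofs that the cells are bounded and have null boundaries, and a coding of Poisson processes that is measurable in the cell. Groups with a noncompact, compactly generated open subgroup are reached by coinduction. The remaining groups need a second construction, based on a chain of compact open subgroups.

We keep two ideas from this line of work. The first is to draw randomness from points that can be resampled without disturbing the rule that selected them. This is central to [4], and goes back to Ball [2] and to the markers of Keane and Smorodinsky [5]. The second, due to Soo and Wilkens [10], is to pass through a product of two Poisson systems, with each marker both filling a cell and renewing its own randomness. Thus our goal is the following statement, which is also Proposition 1.5 of [13].

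**PROPOSITION 1.3.** *For all $\alpha,\beta>0$, the system $\mathbb X_\alpha$ is finitarily isomorphic to $\mathbb X_\alpha\times\mathbb X_\beta$.*

Both theorems follow by symmetry, and so does the product statement of [13].

**COROLLARY 1.4.** *For all $\alpha,\beta,\gamma>0$, the system $\mathbb X_\alpha$ is finitarily isomorphic to $\mathbb X_\beta\times\mathbb X_\gamma$.*

### 1.2. Paper outline

Section 2 states the textbook facts that we use. No result of [4, 10, 13] is needed. The construction has three steps.

In Section 3, a marker is an isolated triple of points, and its randomness is the shape of the triple. Markers made of a few consecutive points are used on the line by Spinka [11], and Abért and Mellick [1] store labels in small clusters of points on a group.

In Section 4, each marker reads a heavy-tailed radius from its shape, and each element of $G$ goes to the ball of least radius that covers it. The cells are bounded and locally determined by their definition, which is what removes the case distinctions. The partition is a variant of Matheron's dead leaves model (see [3]). The covering of space by balls with heavy-tailed radii is familiar from continuum percolation [8].

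In Section 5, we shift stacks of Poisson processes on these cells, as in Hilbert's hotel. The isomorphism and its inverse are given by two explicit formulas, and an empty output on a cell needs no special treatment.

We do not estimate the tails of the coding windows, and we do not address the separate theorem on Poisson splitting in [13].

## 2. Poisson processes and Borel spaces

Since $G$ is nondiscrete, $\lambda$ has no atoms. Hence a Poisson process almost surely avoids any given finite set. Nonempty bounded open sets have positive finite measure.

We list the points of any configuration by increasing distance from $e$, breaking ties with a fixed Borel injection $G\to[0,1]$. This listing is measurable. All sets and maps below are obtained from it by countably many Borel operations, so they are measurable too. The isomorphism itself does not depend on the listing.

**REMARK 2.1** (Isomorphism of measure spaces; [6], Theorem 17.41). Given two standard Borel spaces, each with a nonatomic probability measure, there is a Borel bijection between them, with Borel inverse, that sends one measure to the other.

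**REMARK 2.2** (Restriction and superposition; [7], Chapters 3 and 5). Fix a countable Borel partition of $G$. The restrictions of a Poisson process with intensity $\alpha$ to the parts are independent Poisson processes with intensity $\alpha$ on those parts. Conversely, the union of independent such processes, one on each part, has law $P_\alpha$. Given the number of points in a set of positive finite measure, those points are distributed as an independent sample from normalized Haar measure on the set.

**REMARK 2.3** (Mecke equation; [7], Theorem 4.4). If $X$ has law $P_\alpha$ and $f:\mathbb M\times G^m\to[0,\infty]$ is measurable, then
$$
\mathbb E\sum_{\substack{g_1,\dots,g_m\in X\\ \text{distinct}}} f(X,g_1,\dots,g_m)
=\alpha^m\int_{G^m}\mathbb E f\big(X\cup\{g_1,\dots,g_m\},g_1,\dots,g_m\big)\,d\lambda^m .
$$

From now on we fix $\alpha,\beta>0$ and let $X$ have law $P_\alpha$.

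## 3. Markers and their shapes

For $x\in G$ and $u=(s,t)\in G^2$, put
$$T(x,u):=\{x,xs,xt\}.$$
We want to recover $x$ and $u$ from this unordered set. Two points would not suffice in general: if $s^2=e$, the pair $\{x,xs\}$ looks the same from both of its points.

**LEMMA 3.1** (Triangles). *There is a nonempty open set $U\subseteq G^2$ such that $T$ is injective on $G\times U$, and $T(x,u)$ has three points and diameter less than $1$ for all $(x,u)\in G\times U$.*

PROOF. As $e$ is not isolated, we can choose $a,b\in G$ with $0<2d(e,a)<d(e,b)<1/2$. The set $\{e,a,b\}$ has three points and diameter less than $1$, and $\{e,a\}$ is its unique closest pair.

The map $\sigma(x,y,z):=(x^{-1}y,x^{-1}z)$ is invariant under left translation. For each of the five nontrivial permutations $\pi$ of three coordinates, define the continuous map $f_\pi(s,t):=\sigma(\pi(e,s,t))$. We claim that $f_\pi(a,b)\ne(a,b)$. Equality would force the first two entries of $\pi(e,a,b)$ to be at distance $d(e,a)$, so that $\pi(e,a,b)=(a,e,b)$. But $\sigma(a,e,b)=(a^{-1},a^{-1}b)\neq(a,b)$.

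Hence a small enough open neighborhood $U$ of $(a,b)$ is disjoint from all five sets $f_\pi(U)$, and gives sets $T(x,u)$ with three points and diameter less than $1$. Suppose $T(x,u)=T(x',u')$ with $u,u'\in U$. The two ordered triples differ by a permutation $\pi$. If $\pi$ were nontrivial, then $u'=f_\pi(u)\notin U$. So $(x,u)=(x',u')$. □

Fix such a set $U$. It lies in $B(e,1)^2$, so we may normalize $\lambda^2|_U$ to a nonatomic probability measure $\kappa$. For $u\in U$, we call $T(x,u)$ the *triangle* with *root* $x$ and *shape* $u$. A *root of* $\mu\in\mathbb M$ is the root of a triangle contained in $\mu$. A root $x$ of $\mu$ is a *marker* if:

1. $|\mu\cap B(x,2)|=3$;
2. $B(x,3)$ contains no other root of $\mu$.

Let $M(\mu)\subseteq\mu$ be the set of markers. For $x\in M(\mu)$, we have $\mu\cap B(x,2)=T(x,u_x)$ for a unique $u_x=u_x(\mu)\in U$, the *shape at* $x$. The definitions are equivariant: $M(g\mu)=gM(\mu)$ and $u_{gx}(g\mu)=u_x(\mu)$. They are also local:
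$$
\mu\cap B(x,4)\text{ determines whether }x\in M(\mu)\text{ and, if so, }u_x. \tag{3.1}
$$

For $v=(v_x)\in U^{M(\mu)}$, let $\mu[v]$ be the configuration obtained from $\mu$ by replacing $T(x,u_x)$ with $T(x,v_x)$ at every marker $x$.

**LEMMA 3.2** (Changing shapes). *For every $\mu$ and $v$, we have $M(\mu[v])=M(\mu)$, and $u_x(\mu[v])=v_x$ at each marker $x$.*

PROOF. The two configurations agree outside the balls $B(x,1)$, $x\in M(\mu)$. If $y$ is a root of $\mu$ and $x\ne y$ is a marker of $\mu$, then $d(x,y)\ge3$, so $B(y,2)$ misses $B(x,1)$. Hence, for every root $y$ of $\mu$,
$$
\mu[v]\cap B(y,2)=
\begin{cases}
T(y,v_y)&\text{if }y\in M(\mu),\\
\mu\cap B(y,2)&\text{otherwise.}
\end{cases} \tag{3.2}
$$

In either configuration, a triangle that meets $B(x,1)$ for some $x\in M(\mu)$ lies in $B(x,2)$. It therefore consists of the three points there, and its root is $x$. The triangles that miss all the balls $B(x,1)$ are the same in both configurations. So $\mu$ and $\mu[v]$ have the same roots. By (3.2), they also have the same number of points in $B(y,2)$ for every root $y$. Thus they have the same markers, and (3.2) gives the shapes. □

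Fix $u_*\in U$. The *skeleton* $\mu^*$ is obtained from $\mu$ by changing the shape at every marker to $u_*$. By Lemma 3.2, it has the same markers as $\mu$, and $v\mapsto\mu[v]$ is a bijection from $U^{M(\mu)}$ onto the set of configurations with skeleton $\mu^*$.

**LEMMA 3.3** (Infinitely many markers). *Almost surely, $M(X)$ is infinite.*

PROOF. Let $H_g$ be the event that $X\cap B(g,5)$ is a single triangle with root in $B(g,1)$. On $H_g$, that root is a marker. The triples $(x,xs,xt)$ with $x\in B(g,1)$ and $(s,t)\in U$ form a nonempty open subset of $B(g,5)^3$, so $\mathbb P(H_g)>0$ by Remark 2.2. This probability does not depend on $g$. Since $G$ is noncompact, $d$ is unbounded, and there are infinitely many disjoint balls $B(g_i,5)$. The events $H_{g_i}$ are independent, so almost surely infinitely many occur. □

**LEMMA 3.4** (Independence of shapes). *Given $X^*$, the shapes $u_x(X)$, $x\in M(X)$, are independent with law $\kappa$.*

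PROOF. Fix $k\ge1$ and Borel sets $A\subseteq\mathbb M$ and $D\subseteq U^k$. Let $q(D)$ be the probability that $X^*\in A$ and the shapes at the first $k$ markers of $X$ form an element of $D$. It suffices to show that $q(D)=\mathbb P(X^*\in A)\,\kappa^k(D)$.

For $\mathbf x\in G^k$, let $E(\mathbf x)$ be the set of configurations whose skeleton is in $A$ and whose first $k$ markers are $x_1,\dots,x_k$, in that order. By Lemma 3.2, this set is closed under changing shapes. For $\mathbf u\in U^k$, put
$$
T(\mathbf x,\mathbf u):=\bigcup_{i=1}^kT(x_i,u_i),\qquad
p(\mathbf x,\mathbf u):=\mathbb P\big(X\cup T(\mathbf x,\mathbf u)\in E(\mathbf x)\big).
$$
Let $\mathbf u,\mathbf v\in U^k$. Almost surely, $X$ avoids $T(\mathbf x,\mathbf u)$. If in addition $X\cup T(\mathbf x,\mathbf u)\in E(\mathbf x)$, then each $x_i$ is a marker of this configuration with shape $u_i$. Changing these $k$ shapes to $v_1,\dots,v_k$ produces $X\cup T(\mathbf x,\mathbf v)$, which therefore lies in $E(\mathbf x)$ too. So $p(\mathbf x,\mathbf u)\le p(\mathbf x,\mathbf v)$. By symmetry, $p(\mathbf x,\mathbf u)=p(\mathbf x)$ does not depend on $\mathbf u$.

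Now count the $3k$-tuples $(x_i,y_i,z_i)_{i\le k}$ of distinct points of $X$ for which
$$X\in E(\mathbf x)\quad\text{and}\quad\big((x_i^{-1}y_i,\,x_i^{-1}z_i)\big)_{i\le k}\in D.$$
There is exactly one on the event defining $q(D)$, and none otherwise. Apply Remark 2.3 and substitute $u_i=(x_i^{-1}y_i,x_i^{-1}z_i)$. Left-invariance of $\lambda$ gives
$$
q(D)=\alpha^{3k}\int_{G^k}\int_D p(\mathbf x,\mathbf u)\,d\lambda^{2k}(\mathbf u)\,d\lambda^k(\mathbf x)
=\alpha^{3k}\lambda^{2k}(D)\int_{G^k}p(\mathbf x)\,d\lambda^k(\mathbf x).
$$
Thus $q(D)=q(U^k)\,\kappa^k(D)$, and $q(U^k)=\mathbb P(X^*\in A)$ by Lemma 3.3. □

## 4. Radii, stacks and cells

By Lemma 3.3, for each $n\ge1$ we can choose $r_n\ge n$ such that
$$
\mathbb P\big(|M(X)\cap B(e,r_n)|<4^n\big)\le 1/n. \tag{4.1}
$$
Define a nonatomic probability measure on $(0,\infty)$ by
$$\rho:=\sum_{n\ge1}2^{-n}\,\mathrm{Unif}[2r_n,2r_n+1].$$
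Using Remark 2.1, fix a Borel bijection
$$\theta:U\to(0,\infty)\times\mathbb M^{\mathbb N}$$
that sends $\kappa$ to $\rho\times P_\beta^{\mathbb N}$. For $x\in M(\mu)$, define the *radius* $R_x$ and the *stack* $(\eta_{x,n})_{n\in\mathbb N}$ at $x$ by
$$\theta(u_x)=\big(R_x,\,(x^{-1}\eta_{x,n})_{n\in\mathbb N}\big).$$
In $g\mu$, the marker $gx$ has radius $R_x$ and stack $(g\eta_{x,n})_{n\in\mathbb N}$. Since $\theta$ is a bijection and $P_\beta$ is invariant, Lemmas 3.2 and 3.4 take the following form.

**COROLLARY 4.1** (Coordinates). *A configuration is determined by its skeleton, radii and stacks. The radii and stacks can be changed arbitrarily without changing the skeleton or the markers. Given $X^*$, the variables $R_x$ and $\eta_{x,n}$, for $x\in M(X)$ and $n\in\mathbb N$, are all independent, with laws $\rho$ and $P_\beta$, respectively.*

Write $B_x:=B(x,R_x)$. Call $\mu$ *good* if its radii are distinct and every bounded subset of $G$ lies in $B_z$ for some $z\in M(\mu)$. The set $\Omega$ of good configurations is Borel and invariant, and membership in it depends only on the markers and radii.

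**LEMMA 4.2** (Covering). *We have $P_\alpha(\Omega)=1$.*

PROOF. The radii are almost surely distinct because $\rho$ is nonatomic. Fix an integer $r\ge1$ and let $n\ge r$. If a marker $z\in B(e,r_n)$ has $R_z\ge2r_n$, then $B_z\supseteq B(e,r_n)\supseteq B(e,r)$. By (4.1) and Corollary 4.1, the probability that no ball $B_z$ contains $B(e,r)$ is therefore at most
$$1/n+(1-2^{-n})^{4^n}.$$
This tends to $0$ as $n\to\infty$. □

For any configuration $\mu$, the *cell* of $x\in M(\mu)$ is the bounded, possibly empty, Borel set
$$
C_x:=B_x\setminus\bigcup\{B_y: y\in M(\mu),\ y\ne x,\ R_y\le R_x\}.
$$

**LEMMA 4.3** (Cells). *Let $\mu\in\mathbb M$ and $x,z\in M(\mu)$.*

1. *The cell $C_x$ is determined by the markers in $B(x,2R_x)$ and their radii.*
2. *If $C_x$ meets $B_z$, then $x\in B(z,2R_z)$.*
3. *If $\mu$ is good, then the cells partition $G$, and each bounded set meets finitely many of them.*

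PROOF. If two balls meet, the distance between their centers is less than twice the larger radius. This gives (1). It also gives (2), since if $x\ne z$ and $C_x$ meets $B_z$, then $R_x<R_z$.

The cells are disjoint: if $y\neq x$ and $R_y\le R_x$, then $C_x$ misses $B_y\supseteq C_y$. Let $\mu$ be good and $g\in G$, and choose $z$ with $g\in B_z$. The markers $y$ with $g\in B_y$ and $R_y\le R_z$ lie in $B(g,R_z)$, so there are finitely many. The one with least radius has $g$ in its cell. Finally, any bounded set lies in some $B_z$, so by (2) it meets finitely many cells. □

## 5. The isomorphism

Given $\mu\in\mathbb M$, collect the first layer of each stack on its own cell:
$$Y(\mu):=\bigcup_{x\in M(\mu)}(\eta_{x,0}\cap C_x).$$
Let $\mu^-$ be the configuration with the same skeleton and radii as $\mu$, and with stacks
$$
\eta^-_{x,n}:=(\eta_{x,n+1}\cap C_x)\cup(\eta_{x,n}\setminus C_x). \tag{5.1}
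$$
In the other direction, given $(\mu,\nu)\in\mathbb M^2$, let $\Psi(\mu,\nu)$ be the configuration with the same skeleton and radii as $\mu$, and with stacks
$$
\eta^+_{x,n}:=(\eta_{x,n-1}\cap C_x)\cup(\eta_{x,n}\setminus C_x),\qquad\text{where }\eta_{x,-1}:=\nu. \tag{5.2}
$$
Both exist by Corollary 4.1, and both have the same cells as $\mu$.

If $\mu$ is good, then $Y(\mu)$ is a configuration by Lemma 4.3(3). To obtain a map defined everywhere, put $Y^\circ:=\{y\in Y:|Y\cap B(y,1)|<\infty\}$ for $Y\subseteq G$. This set has finitely many points in each ball of radius $1/2$, so it is a configuration, and it equals $Y$ whenever $Y$ is a configuration. Define
$$\Phi(\mu):=\big(\mu^-,\,Y(\mu)^\circ\big).$$

PROOF OF PROPOSITION 1.3. Translating $\mu$ by $g$ translates its skeleton, markers, stacks and cells by $g$ and preserves the radii. Hence $\Phi$ and $\Psi$ are equivariant.

*The maps are inverse to each other.* They preserve markers and radii, so $\Phi(\Omega)\subseteq\Omega\times\mathbb M$ and $\Psi(\Omega\times\mathbb M)\subseteq\Omega$. Let $\mu$ be good. Outside $C_x$, neither map alters the stack at $x$. On $C_x$, formula (5.1) removes the first layer, which is recorded as $Y(\mu)\cap C_x$, while (5.2) inserts $\nu\cap C_x$ as a new first layer. The cells partition $G$, so $\Psi(\Phi(\mu))=\mu$ and $\Phi(\Psi(\mu,\nu))=(\mu,\nu)$ for every $\nu\in\mathbb M$.

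*The maps preserve the measures.* Condition on $X^*$ and the radii. By Lemmas 4.2 and 4.3, the cells are now a fixed countable Borel partition of $G$. By Corollary 4.1 and Remark 2.2, the pieces
$$\eta_{x,n}\cap C_x,\qquad \eta_{x,n}\setminus C_x\qquad(x\in M(X),\ n\in\mathbb N)$$
are independent Poisson processes with intensity $\beta$ on $C_x$ and $G\setminus C_x$, respectively. Each of $Y(X)$ and the $\eta^-_{x,n}$ is a union of pieces whose domains partition $G$, and no piece is used twice. So $Y(X)$ and all the $\eta^-_{x,n}$ are conditionally independent with law $P_\beta$.

Thus the new stacks have the same conditional law as the old ones, and the conditional law of $(X^-,Y(X))$ is the product of the conditional law of $X$ with $P_\beta$. Averaging shows that $\Phi$ sends $P_\alpha$ to $P_\alpha\times P_\beta$. Its inverse $\Psi$ therefore sends $P_\alpha\times P_\beta$ to $P_\alpha$.

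*The maps are finitary.* Fix $\mu\in\Omega$ and $r\ge1$. Let $z$ be the first marker with $B(e,r+1)\subseteq B_z$, and put
$$
F:=M(\mu)\cap B(z,2R_z),\qquad W:=\bigcup_{x\in F}B(x,2R_x+4).
$$
The set $F$ is finite and contains $z$, so $W$ is bounded and contains $B(e,r+1)$. Let $w_r(\mu)$ be the least integer $w$ with $W\subseteq B(e,w)$.

Let $\tilde\mu$ be any configuration, good or not, that agrees with $\mu$ on $W$. By (3.1), for each $x\in F$ the two configurations have the same markers in $B(x,2R_x)$, with the same shapes. In particular, $F=M(\tilde\mu)\cap B(z,2R_z)$. Each $x\in F$ has the same radius and stack in both configurations and, by Lemma 4.3(1), the same cell.

By Lemma 4.3(2), in either configuration only the cells of markers in $F$ can meet $B(e,r+1)$. So $Y(\mu)$ and $Y(\tilde\mu)$ agree on $B(e,r+1)$, and hence $Y(\mu)^\circ$ and $Y(\tilde\mu)^\circ$ agree on $B(e,r)$.

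A change of shape affects $B(e,r)$ only if its marker lies in $B(e,r+1)$, and hence in $F$. At $x\in F$, formula (5.1) gives the same new shape for $\mu$ and $\tilde\mu$. So $\mu^-$ and $\tilde\mu^-$ agree on $B(e,r)$. If $\nu$ and $\tilde\nu$ also agree on $W$, then (5.2) likewise gives the same new shape at each $x\in F$, because $C_x\subseteq W$. So $\Psi(\mu,\nu)$ and $\Psi(\tilde\mu,\tilde\nu)$ agree on $B(e,r)$. Thus $w_r$, set equal to $\infty$ off $\Omega$, serves for both $\Phi$ and $\Psi$. □

PROOF OF THEOREMS 1.1 AND 1.2. Apply Proposition 1.3 to $(\alpha,\beta)$ and to $(\beta,\alpha)$. This gives finitary isomorphisms
$$
\mathbb X_\alpha\longrightarrow\mathbb X_\alpha\times\mathbb X_\beta\longrightarrow\mathbb X_\beta\times\mathbb X_\alpha\longrightarrow\mathbb X_\beta,
$$
where the middle map exchanges the coordinates. Their composition is a finitary isomorphism. □

PROOF OF COROLLARY 1.4. Compose the isomorphism $\mathbb X_\alpha\to\mathbb X_\beta$ of Theorem 1.2 with the isomorphism $\mathbb X_\beta\to\mathbb X_\beta\times\mathbb X_\gamma$ of Proposition 1.3. □
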